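\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\II{\mathcal{I}}
\def\RR{\mathcal{R}}
\def\eps{\varepsilon}
\def\ov{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\title{Volberg's criterion for arbitrary measures and paving of model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Volberg proved that a bounded weight defines an equivalent norm on a model space $K_\Theta$ exactly when its harmonic extension is bounded below where $\Theta$ is small. For general measures this criterion fails. We show that it holds, for every inner function and every Carleson measure for $K_\Theta$, up to a finite factorization: Volberg's condition is satisfied if and only if $\Theta=\Theta_1\cdots\Theta_n$ and the measure defines an equivalent norm on each $K_{\Theta_j}$. We also find the best lower constant that factorization can give. As a consequence, every bounded truncated Toeplitz operator can be paved by inner factors, so that the numerical ranges of its compressions are controlled by its values on reproducing kernels.
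\end{abstract}

\maketitle

\section{Introduction}

Write $H^2$ for the Hardy space of the unit disk $\D$, $\|\cdot\|_2$ for its norm, and $m$ for normalized Lebesgue measure on $\T=\partial\D$. A non-constant inner function $\Theta$ determines the model space $K_\Theta=H^2\ominus\Theta H^2$ and the sub-level sets
\[
L(\Theta,\eps)=\{z\in\D:|\Theta(z)|<\eps\}.
\]
Let $M_+(\D^-)$ be the set of finite positive Borel measures on the closed disk, and let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$. By $K_\Theta\hookrightarrow L^2(\mu)$ we mean that every $f\in K_\Theta$ has radial limits $\mu$-almost everywhere on $\T$ and that $\|f\|_\mu\lesssim\|f\|_2$. According to Aleksandrov \cite{Al1}, it is enough to have this inequality for the continuous functions in $K_\Theta$. We denote the best constants in the two-sided estimate by
\[
c(\mu,\Theta)\|f\|_2^2\le\|f\|_\mu^2\le C(\mu,\Theta)\|f\|_2^2,\qquad f\in K_\Theta,
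\]
and call $\mu$ \emph{sampling} for $K_\Theta$ if $K_\Theta\hookrightarrow L^2(\mu)$ and $c(\mu,\Theta)>0$.

The direct embedding was studied by Cohn \cite{Cohn}, Volberg and Treil \cite{VT}, and Aleksandrov \cite{Al2}. Nazarov and Volberg \cite{NV} showed that it cannot be tested on reproducing kernels, and Lacey et al.\ \cite{LSSUW} characterized it through a two-weight inequality for the Cauchy transform.

The basic result on the reverse embedding is due to Volberg \cite{Vol}. To state it, put
\[
\widehat\mu(z)=\int_{\D^-}\frac{1-|z|^2}{|1-\bar z\zeta|^2}\,d\mu(\zeta),\qquad z\in\D.
\]

\begin{Theorem}[Volberg]\label{thm:Volberg}
Let $d\mu=w\,dm$ with $0\le w\in L^\infty(\T)$. Then $\mu$ is sampling for $K_\Theta$ if and only if
\begin{equation}\label{eq:V}
\inf_{z\in\D}\big(\widehat\mu(z)+|\Theta(z)|\big)>0.
\end{equation}
\end{Theorem}

Quantitative versions appear in \cite{HJK}. For general measures, Blandign\`eres, Fricain, Gaunard, Hartmann and Ross \cite{BFGHR} gave sufficient conditions in terms of Carleson windows; their paper includes an argument of Baranov valid for every $\Theta$. These conditions are not necessary. Condition \eqref{eq:V} is always necessary, but it is not sufficient. Indeed, Hartmann, Massaneda, Nicolau and Ortega-Cerd\`a \cite{HMNO} showed that even a lower bound on all normalized reproducing kernels does not imply the reverse embedding. Already in the Paley--Wiener space, the description of sampling sequences by Ortega-Cerd\`a and Seip \cite{OCS} involves much finer information.

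Here is a simple way in which Theorem \ref{thm:Volberg} breaks down. Let $\theta$ be inner and let $\mu$ be its Clark measure, defined by $\widehat\mu=\Re\frac{1+\theta}{1-\theta}$. The space $K_\theta$ embeds isometrically in $L^2(\mu)$. Hence $K_{\theta^2}=K_\theta\oplus\theta K_\theta$ embeds boundedly, and \eqref{eq:V} holds for $\Theta=\theta^2$. Yet every function in $(1-\theta)K_\theta\subset K_{\theta^2}$ vanishes $\mu$-almost everywhere. In this example $\Theta$ is a product of two inner functions for which $\mu$ is sampling.

Our aim is to prove that taking finite products is the only way in which Volberg's criterion can fail, whatever the inner function and the measure.

\section{Main results}

Put
\[
\delta_\eps(\mu,\Theta)=\inf_{L(\Theta,\eps)}\widehat\mu,\qquad
\delta_0(\mu,\Theta)=\lim_{\eps\to0}\delta_\eps(\mu,\Theta).
\]
Condition \eqref{eq:V} says that $\delta_0(\mu,\Theta)>0$. Below, $P_+$ is the Riesz projection.

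\begin{Theorem}\label{thm:main}
Let $\Theta$ be a non-constant inner function and let $\mu\in M_+(\D^-)$ satisfy $K_\Theta\hookrightarrow L^2(\mu)$. The following are equivalent:
\begin{itemize}
\item[(i)] Volberg's condition \eqref{eq:V} holds;
\item[(ii)] $\Theta$ is a finite product of inner functions $\Theta_j$ such that $\mu$ is sampling for each $K_{\Theta_j}$;
\item[(iii)] there are $\varphi_1,\dots,\varphi_n\in H^\infty$ such that
\[
\|f\|_2\asymp\sum_{j=1}^n\|P_+(\ov{\varphi_j}f)\|_\mu,\qquad f\in K_\Theta.
\]
\end{itemize}
Moreover, taking the supremum over all finite factorizations into non-constant inner functions,
\begin{equation}\label{eq:formula}
\sup_{\Theta=\Theta_1\cdots\Theta_n}\ \min_j\,c(\mu,\Theta_j)=\delta_0(\mu,\Theta).
\end{equation}
\end{Theorem}

No assumption is made on the level sets of $\Theta$. The measure may be singular, and it need not be a Carleson measure for $H^2$. The substance of the theorem is the following uniform statement.

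\begin{Theorem}\label{thm:uniform}
For $0<\eps\le1/2$ and $0<\gamma<1$ there is an integer $n(\eps,\gamma)$ with the following property. Whenever $K_\Theta\hookrightarrow L^2(\mu)$, the function $\Theta$ is a product of at most $n(\eps,\gamma)$ inner functions $\Theta_j$ with
\[
c(\mu,\Theta_j)\ge\delta_\eps(\mu,\Theta)-\gamma\,C(\mu,\Theta).
\]
\end{Theorem}

For an interpolating Blaschke product, $K_\Theta$ has a Riesz basis of reproducing kernels. The implication (i)$\Rightarrow$(ii) is then an instance of the Feichtinger conjecture, which was proved by Marcus, Spielman and Srivastava \cite{MSS}; see \cite{BD} for earlier work on that conjecture in model spaces. We use \cite{MSS} for one part of the zeros of $\Theta$. Most of our work concerns the remaining zeros and the singular factor, which are treated by an oversampling argument. In its simplest form that argument gives the following.

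\begin{Theorem}\label{thm:over}
There is an absolute constant $A$ with the following property. Let $\theta$ be a non-constant inner function with $K_{\theta^N}\hookrightarrow L^2(\mu)$, and let $0<\eps\le1/2$. Put $C=C(\mu,\theta^N)$ and $\delta=\delta_\eps(\mu,\theta^N)$. If $\delta>0$ and
\[
N\ge A\,(C/\delta)^2\log(1/\eps),
\]
then $c(\mu,\theta)\ge\delta/A$.
\end{Theorem}

Singular inner functions have roots of every order, so for them the factors can be named. The next result extends to all such functions the classical fact that a separated, relatively dense real sequence is sampling for Paley--Wiener spaces of small type \cite{DS}.

\begin{Corollary}\label{cor:singular}
Let $\Theta$ be a singular inner function with $K_\Theta\hookrightarrow L^2(\mu)$. Then
\[
\lim_{a\to0^+}c(\mu,\Theta^a)=\delta_0(\mu,\Theta),
\]
and \eqref{eq:V} holds if and only if $\mu$ is sampling for $K_{\Theta^a}$ for some $a\in(0,1]$.
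\end{Corollary}

Since no constant is lost in \eqref{eq:formula}, the result carries over to truncated Toeplitz operators, the compressions to $K_\Theta$ of multiplications by functions in $L^2(m)$ \cite{Sar}. For a bounded operator $T$ of this kind let
\[
\widetilde T(z)=\frac{\langle Tk_z^\Theta,k_z^\Theta\rangle}{\|k_z^\Theta\|_2^2},\qquad\text{where}\quad
k_z^\Theta(\zeta)=\frac{1-\ov{\Theta(z)}\Theta(\zeta)}{1-\bar z\zeta}.
\]
The question of how far $\widetilde T$ controls $T$ was raised in \cite{BCFMT}. One cannot argue through a bounded symbol: by \cite{Looi,Ma}, operators without one exist unless $\Theta$ has a connected sub-level set.

\begin{Theorem}\label{thm:TTO}
For $0<\gamma<1$ there is an integer $n(\gamma)$ with the following property. If $T$ is a bounded truncated Toeplitz operator on $K_\Theta$, then $\Theta$ is a product of at most $n(\gamma)$ inner functions $\Theta_j$ such that
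\[
\operatorname{dist}\Big(\langle Tf,f\rangle,\ \operatorname{conv}\widetilde T\big(L(\Theta,\gamma)\big)\Big)\le\gamma\|T\|
\]
for every $j$ and every unit vector $f\in K_{\Theta_j}$.
\end{Theorem}

The example of the introduction shows that \eqref{eq:V} cannot decide in general whether one factor is enough. With $\theta(z)=z$ and $\Theta=z^N$, it requires exactly $N$ factors. Our last result gives a class of measures for which one factor always suffices. Let $\Delta(a,s)$ be the pseudohyperbolic disk with center $a$ and radius $s$.

\begin{Theorem}\label{thm:diffuse}
Let $\mu\in M_+(\D^-)$ be a Carleson measure for $H^2$ such that
\[
\omega(s):=\sup_{a\in\D}\frac{\mu(\Delta(a,s))}{1-|a|}\longrightarrow0\qquad\text{as }s\to0.
\]
Then, for every non-constant inner $\Theta$, the measure $\mu$ is sampling for $K_\Theta$ if and only if \eqref{eq:V} holds.
\end{Theorem}

Theorem \ref{thm:Volberg} is the case $\omega\equiv0$.

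Section \ref{sec:prelim} reduces the problem to rational functions, and Section \ref{sec:rational} contains the main estimate. Theorems \ref{thm:main}--\ref{thm:over} and Corollary \ref{cor:singular} are proved in Section \ref{sec:factor}. The last two sections treat Theorems \ref{thm:TTO} and \ref{thm:diffuse}.

\section{Model spaces and rational functions}\label{sec:prelim}

We refer to \cite{Gar} for standard facts. The letter $A$ stands for absolute constants that may change from line to line, and subscripts such as in $A_\eps$ indicate dependence on parameters. The \emph{Carleson constant} of a measure $\lambda$ is the squared norm of the embedding $H^2\to L^2(\lambda)$. It is comparable to $\sup_\D\widehat\lambda$, and to the best constant in the Carleson window condition.

For $a\in\D$ put
\[
b_a(z)=\frac{a-z}{1-\bar az},\qquad
\kappa_a(z)=\frac{\sqrt{1-|a|^2}}{1-\bar az},\qquad
\sigma_a(z)=1-|b_a(z)|^2.
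\]
Then $\widehat\mu(a)=\|\kappa_a\|_\mu^2$ and $\sigma_a(z)=\sigma_z(a)=(1-|a|^2)|\kappa_z(a)|^2$. The formula for $k_z^\Theta$ gives
\begin{equation}\label{eq:kernel}
\frac{1-|\Theta(z)|}{1+|\Theta(z)|}\,\widehat\mu(z)\le
\frac{\|k_z^\Theta\|_\mu^2}{\|k_z^\Theta\|_2^2}\le
\frac{1+|\Theta(z)|}{1-|\Theta(z)|}\,\widehat\mu(z).
\end{equation}
In particular,
\begin{equation}\label{eq:trivial}
c(\mu,\Theta)\le\delta_0(\mu,\Theta),\qquad \delta_\eps(\mu,\Theta)\le\delta_0(\mu,\Theta)\le C(\mu,\Theta).
\end{equation}

If $\vartheta$ is a finite Blaschke product with zeros $a_1,\dots,a_d$, then $K_\vartheta$ consists of the functions $P/\prod_j(1-\ov{a_j}z)$ with $P$ a polynomial of degree less than $d$. For $K_{z\vartheta}$ the degree $d$ is also allowed. It follows that $K_{z\vartheta}\cdot K_{\vartheta'}\subset K_{\vartheta\vartheta'}$ for finite Blaschke products $\vartheta,\vartheta'$.

For $U\subset\D$ and $\eta>0$, let $\II(U,\eta)$ be the set of inner functions $\theta$ such that
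\[
1-|\theta|^2\le\eta\quad\text{on }\D\setminus U.
\]
This class contains the divisors of its elements, and $\II(U,\eta)\,\II(U,\eta')\subset\II(U,\eta+\eta')$. Let $\RR(U,\eta)$ be the union of the spaces $K_\vartheta$ over all finite Blaschke products $\vartheta\in\II(U,\eta)$. Lower bounds pass from these rational functions to general model spaces.

\begin{Lemma}\label{lem:Frostman}
Let $\theta\in\II(U,\eta)$ be non-constant, with $K_\theta\hookrightarrow L^2(\mu)$. Suppose that $t\ge0$, $\eta'>\eta$ and $\|g\|_\mu^2\ge t\|g\|_2^2$ for all $g\in\RR(U,\eta')$. Then $c(\mu,\theta)\ge t$.
\end{Lemma}

\begin{proof}
By Frostman's theorem there are arbitrarily small $w$ for which $\theta_w=b_w\circ\theta$ is a Blaschke product. Since $1-|\theta_w|^2\le\frac{1+|w|}{1-|w|}(1-|\theta|^2)$, we have $\theta_w\in\II(U,\eta')$ when $w$ is small. Using the partial products of $\theta_w$, we see that $\RR(U,\eta')\cap K_{\theta_w}$ is dense in $K_{\theta_w}$.

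The map $g\mapsto f=(1-\bar w\theta)g$ is an isomorphism of $K_{\theta_w}$ onto $K_\theta$ \cite{Cro}, and $(1-|w|)|g|\le|f|\le(1+|w|)|g|$. Hence
\[
\|f\|_\mu^2\ge t\Big(\frac{1-|w|}{1+|w|}\Big)^2\|f\|_2^2
\]
on a dense subset of $K_\theta$, and by continuity on all of $K_\theta$. Let $w\to0$.
\end{proof}

The next lemma is a standard consequence of Carleson's contour construction.

\begin{Lemma}\label{lem:contour}
Let $0<\eps<1$ and let $\vartheta$ be a non-constant finite Blaschke product. There is a positive measure $\lambda$ on $\{|\vartheta|\le\eps\}$, with Carleson constant at most $A_\eps$, such that
\[
|\langle h,f\rangle|\le A_\eps\|h\|_\lambda\|f\|_2,\qquad h\in H^2,\ f\in K_\vartheta.
\]
\end{Lemma}

\begin{proof}
By \cite[Theorem VIII.5.1]{Gar} there are $\eps'>0$, depending only on $\eps$, and $\psi\in C^\infty(\D)$ with the following properties: $\psi=1$ where $|\vartheta|\ge\eps$, $\psi=0$ where $|\vartheta|<\eps'$, and $|\bar\partial\psi|\,dx\,dy$ has Carleson constant at most $A_\eps$. Put $d\lambda=(\pi\eps')^{-1}|\bar\partial\psi|\,dx\,dy$. The function $\tilde f=\vartheta\bar z\bar f$ belongs to $H^2$ and has the same norm as $f$. By Green's formula,
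\[
\langle h,f\rangle=\frac1{2\pi i}\int_\T\frac{h\tilde f}{\vartheta}\,dz
=\frac1\pi\int_\D\frac{h\tilde f}{\vartheta}\,\bar\partial\psi\,dx\,dy.
\]
So $|\langle h,f\rangle|\le\|h\|_\lambda\|\tilde f\|_\lambda$, and the claim follows.
\end{proof}

It gives an upper bound on the rational classes. Comparisons of this type go back to \cite{VT,Al2}.

\begin{Lemma}\label{lem:upper}
There is an absolute constant $A_0\ge1$ such that, if $K_\Theta\hookrightarrow L^2(\mu)$ and $U\subset L(\Theta,1/2)$, then
\[
\|f\|_\mu^2\le A_0\,C(\mu,\Theta)\|f\|_2^2,\qquad f\in\RR(U,1/2).
\]
\end{Lemma}

\begin{proof}
Let $f\in K_\vartheta$, where $\vartheta\in\II(U,1/2)$ is a finite Blaschke product. Then $|\Theta|<1/2$ on $\{|\vartheta|\le1/2\}$. Lemma \ref{lem:contour} gives $|\langle\Theta^jh,f\rangle|\le A2^{-j}\|h\|_2\|f\|_2$ for $h\in H^2$. Thus $g_j=P_+(\ov\Theta{}^jf)\in K_\vartheta$ satisfies $\|g_j\|_2\le A2^{-j}\|f\|_2$. As $K_\vartheta$ has finite dimension, $g_j\to0$ uniformly on $\D^-$.

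The function $f_j=g_j-\Theta g_{j+1}$ is the orthogonal projection of $g_j$ onto $K_\Theta$. We have $|f|\le\sum_{j<N}|f_j|+|g_N|$ on $\D$, and hence $\mu$-almost everywhere on $\D^-$. Therefore $\|f\|_\mu\le\sum_j\|f_j\|_\mu\le A\,C(\mu,\Theta)^{1/2}\|f\|_2$.
\end{proof}

\section{Reverse embeddings for rational functions}\label{sec:rational}

We first cut a function into pieces, each attached to one point of a sub-level set. The cut-off functions are a rational variant of the interpolating functions of Jones \cite{Jon}.

\begin{Lemma}\label{lem:local}
Let $0<\eps<1$, let $\theta$ be a finite Blaschke product and let $0\ne f\in K_\theta$. There are points $a_1,\dots,a_N$ with $|\theta(a_n)|\le\eps$, and functions $\psi_n\in K_{zB}$, where $B=\prod_nb_{a_n}$, such that the functions $G_n=(1-|a_n|^2)^{1/2}\kappa_{a_n}\psi_n$ belong to $K_{zB}$ and
\begin{itemize}
\item[(a)] $\sum_n|G_n|^2\le4$ on $\D^-$;
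\item[(b)] $\|f\|_2^2\le A_\eps\sum_n(1-|a_n|^2)|(f\psi_n)(a_n)|^2$;
\item[(c)] $1-|B|^2\le A_\eps(1-|\theta|^2)$ on $\D$.
\end{itemize}
\end{Lemma}

\begin{proof}
\emph{Choice of the points.} Let $\lambda$ be the measure on the compact set $F=\{|\theta|\le\eps\}$ given by Lemma \ref{lem:contour}. Taking $h=f$ there, we get $\|f\|_2\le A_\eps\|f\|_\lambda$. The sets
\[
Q_I=\{r\zeta:\ \zeta\in I,\ m(I)/2<1-r\le m(I)\},
\]
with $I$ a dyadic arc, partition $\D$. For each of the finitely many $I$ such that $Q_I$ meets $F$, let $a_I$ maximize $|f|$ on $\ov{Q_I}\cap F$. For $k\in\Z$, let $\mathcal M_k$ consist of the maximal arcs among those with $|f(a_I)|>2^k$, and let $O_k$ be their union. The window condition gives $\lambda\{|f|>2^k\}\le A_\eps m(O_k)$. Hence
\[
\|f\|_2^2\le A_\eps\Sigma,\qquad\text{where }\Sigma=\sum_k4^km(O_k)<\infty.
\]

Select $I\in\mathcal M_k$ if $m(I\cap O_{k+1})\le m(I)/2$. An arc is selected for at most one $k$. The arcs that are not selected contribute at most $2\sum_k4^km(O_{k+1})=\Sigma/2$ to $\Sigma$. List the points $a_I$ of the selected arcs as $a_1,\dots,a_N$, with $|a_1|\le\dots\le|a_N|$ and repetitions allowed. Then
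\begin{equation}\label{eq:sample}
\|f\|_2^2\le A_\eps\sum_n(1-|a_n|^2)|f(a_n)|^2.
\end{equation}
The sets $I\setminus O_{k+1}$, for selected $I\in\mathcal M_k$, are pairwise disjoint. So the selected subarcs of any arc $J$ have total measure at most $2m(J)$. By Carleson's theorem,
\begin{equation}\label{eq:Bessel}
\sum_n(1-|a_n|^2)|h(a_n)|^2\le A\|h\|_2^2,\qquad h\in H^2.
\end{equation}

\emph{The cut-off functions.} Put
\[
w_n(z)=\frac{1-|a_n|^2}{1-\ov{a_n}z},\qquad\psi_n=\prod_{l>n}\Big(1-\frac{w_l}2\Big).
\]
Then $G_n=w_n\psi_n$, and $\psi_n,G_n\in K_{zB}$. On $\D^-$ we have $|1-w_n|=|a_nb_{a_n}|\le1$, that is, $|w_n|^2\le2\Re w_n$. Hence $1-|1-w_n/2|^2\ge|w_n|^2/4$. This gives $|G_n|^2\le4(|\psi_n|^2-|\psi_{n-1}|^2)$, and (a) follows by summation.

For $l>n$ we have $|a_l|\ge|a_n|$. Therefore $|w_l(a_n)|\le1$ and
\[
\Re w_l(a_n)=\frac{1-|a_l|^2}2\Big(1+\frac{1-|a_la_n|^2}{|1-\ov{a_l}a_n|^2}\Big)
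\le(1-|a_l|^2)\big(1+|\kappa_{a_n}(a_l)|^2\big).
\]
By \eqref{eq:Bessel}, $\sum_{l>n}\Re w_l(a_n)\le A$. Since $1-x/2\ge e^{-x}$ on $[0,1]$, we obtain $|\psi_n(a_n)|\ge e^{-A}$. Together with \eqref{eq:sample}, this proves (b).

Finally, (c) is clear at points where $|\theta(z)|\le(1+\eps)/2$. At the other points $|\theta(a_n)-\theta(z)|\ge(1-\eps)/2$ for all $n$, so \eqref{eq:Bessel} gives
\begin{align*}
1-|B(z)|^2&\le\sum_n(1-|a_n|^2)|\kappa_z(a_n)|^2\\
&\le A_\eps\|(\theta-\theta(z))\kappa_z\|_2^2=A_\eps(1-|\theta(z)|^2).\qedhere
\end{align*}
\end{proof}

For the rest of this section we fix $\mu\in M_+(\D^-)$, a set $U\subset\D$, an integer $M\ge2$, and numbers $0<\eta\le1$, $0\le t\le\delta$ and $D\ge0$. We assume that
\begin{equation}\label{eq:standing}
\widehat\mu\ge\delta\ \text{ on }U,\qquad
t\|f\|_2^2\le\|f\|_\mu^2\le D\|f\|_2^2\ \text{ for }f\in\RR(U,\eta).
\end{equation}
We will show that, on a smaller class, the lower bound $t$ improves by a fixed fraction of $\delta-t$, up to a small error. Consider the quadratic form
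\[
q(f)=\|f\|_\mu^2-t\|f\|_2^2.
\]

\begin{Lemma}\label{lem:monotone}
Let $\theta$ and $B$ be finite Blaschke products with $\theta B\in\II(U,\eta)$. If $f\in K_\theta$, and $G_1,\dots,G_N\in K_{zB}$ satisfy $\sum_n|G_n|^2\le1$ on $\T$, then $\sum_nq(fG_n)\le q(f)$.
\end{Lemma}

\begin{proof}
After clearing denominators, the Fej\'er--Riesz theorem gives $G_0\in K_{zB}$ with $\sum_{n\ge0}|G_n|^2=1$ on $\T$. This sum is subharmonic, so it is at most $1$ on $\D$. Hence $\sum_{n\ge0}q(fG_n)\le q(f)$. Also $q(fG_0)\ge0$, because $fG_0\in K_{\theta B}\subset\RR(U,\eta)$.
\end{proof}

The next lemma is the step at which the lower bound on $\widehat\mu$ is used.

\begin{Lemma}\label{lem:point}
Let $\vartheta\in\II(U,\eta/(3M^2))$ be a finite Blaschke product and let $H\in K_{z\vartheta}$. Then
\begin{equation}\label{eq:point}
(\delta-t)|H(\xi)|^2\le2q(H\kappa_\xi)+\frac{4D}M\|H\kappa_\xi\|_2^2
\end{equation}
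at every $\xi\in\D$ with $|\vartheta(\xi)|\le1-M^{-2}$.
\end{Lemma}

\begin{proof}
Suppose first that $|\vartheta(\xi)|=1-M^{-2}$. Then $1-|\vartheta(\xi)|^2\ge M^{-2}$, so $\xi\in U$. For $z\in\D\setminus U$, the Schwarz--Pick lemma gives
\[
1-|b_\xi(z)|^2\le\frac{(1-|\vartheta(\xi)|^2)(1-|\vartheta(z)|^2)}{|1-\ov{\vartheta(\xi)}\vartheta(z)|^2}
\le2M^2(1-|\vartheta(z)|^2)\le\frac{2\eta}3.
\]
Thus $\vartheta^Mb_\xi\in\II(U,\eta)$, and $0\le q\le D\|\cdot\|_2^2$ on the linear space $K_{\vartheta^Mb_\xi}$.

Let $\alpha=\vartheta(\xi)/|\vartheta(\xi)|$ and
\[
\chi=\frac1M\sum_{j=0}^{M-1}(\bar\alpha\vartheta)^j\in K_{z\vartheta^{M-1}}.
\]
We have $|\chi|\le1$ and $\chi(\xi)\ge1-\frac1{2M}$. Therefore
\[
\|(\chi-1)\kappa_\xi\|_2^2\le2-2\chi(\xi)\le\frac1M.
\]
Next, $g=(H-H(\xi))/(z-\xi)$ belongs to $K_\vartheta$, so the functions $\vartheta^jg$ are pairwise orthogonal and $\|\chi g\|_2^2=\|g\|_2^2/M$. Since $|z-\xi|=|1-\bar\xi z|$ on $\T$, this means that
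\[
\|(H-H(\xi))\chi\kappa_\xi\|_2^2=\frac1M\|(H-H(\xi))\kappa_\xi\|_2^2
=\frac1M\big(\|H\kappa_\xi\|_2^2-|H(\xi)|^2\big).
\]
By these two estimates, the function
\[
R=H\chi\kappa_\xi-H(\xi)\kappa_\xi=H(\xi)(\chi-1)\kappa_\xi+(H-H(\xi))\chi\kappa_\xi
\]
satisfies $\|R\|_2^2\le\frac2M\|H\kappa_\xi\|_2^2$.

The functions $\kappa_\xi$, $H\chi\kappa_\xi$ and $R$ lie in $K_{\vartheta^Mb_\xi}$, where $q$ is nonnegative. Also $q(\kappa_\xi)=\widehat\mu(\xi)-t\ge\delta-t$. Hence
\[
(\delta-t)|H(\xi)|^2\le q(H(\xi)\kappa_\xi)\le2q(H\chi\kappa_\xi)+2q(R).
\]
Lemma \ref{lem:monotone}, applied with $\theta=\vartheta b_\xi$ and $B=\vartheta^{M-1}$, gives $q(H\chi\kappa_\xi)\le q(H\kappa_\xi)$. This proves \eqref{eq:point} on the level curve $|\vartheta|=1-M^{-2}$.

To pass inside the curve, note that $\xi\mapsto|\kappa_\xi(\zeta)|^2$ is harmonic for $\zeta\in\T$. For $\zeta\in\D$ it equals $(1-|b_\zeta(\xi)|^2)/(1-|\zeta|^2)$, which is superharmonic. So the right side of \eqref{eq:point} is a continuous superharmonic function of $\xi$, while the left side is subharmonic. The set $\{|\vartheta|<1-M^{-2}\}$ is relatively compact in $\D$, and the maximum principle completes the proof.
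\end{proof}

\begin{Proposition}\label{prop:step}
There is an absolute constant $c_0\in(0,1)$ such that \eqref{eq:standing} implies
\[
\|f\|_\mu^2\ge\Big(t+c_0(\delta-t)-\frac{2D}M\Big)\|f\|_2^2,\qquad f\in\RR(U,c_0\eta/M^2).
\]
\end{Proposition}

\begin{proof}
Let $A_1\ge1$ be the constant of Lemma \ref{lem:local} for $\eps=1/2$, and put $c_0=1/(8A_1)$. Let $0\ne f\in K_\theta$, where $\theta\in\II(U,c_0\eta/M^2)$ is a finite Blaschke product. Take $a_n,\psi_n,G_n$ and $B$ from that lemma.

Since $(1+A_1)c_0\le1/3$, property (c) shows that $\vartheta=\theta B\in\II(U,\eta/(3M^2))$. We have $\vartheta(a_n)=0$ and $f\psi_n\in K_{z\vartheta}$. Lemma \ref{lem:point} thus gives
\[
(\delta-t)(1-|a_n|^2)|(f\psi_n)(a_n)|^2\le2q(fG_n)+\frac{4D}M\|fG_n\|_2^2.
\]
Sum over $n$, using (a), (b) and Lemma \ref{lem:monotone} for the functions $G_n/2$. The result is
\[
\frac{\delta-t}{A_1}\|f\|_2^2\le8q(f)+\frac{16D}M\|f\|_2^2,
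\]
which is the claim.
\end{proof}

\section{Factoring the inner function -- proofs of Theorems \ref{thm:main}, \ref{thm:uniform} and \ref{thm:over}}\label{sec:factor}

We begin with the divisors of $\Theta$ whose modulus is close to $1$ outside a sub-level set of $\Theta$.

\begin{proof}[Proof of Theorem \ref{thm:over}]
Let $U=L(\theta^N,\eps)$. By Lemma \ref{lem:upper}, condition \eqref{eq:standing} holds with $t=0$, $\eta=1/2$ and $D=A_0C$. Take $M=\lceil4D/(c_0\delta)\rceil$. Since $\delta\le C$, we have $2\le M\le AC/\delta$. Proposition \ref{prop:step} gives $\|f\|_\mu^2\ge\frac12c_0\delta\|f\|_2^2$ on $\RR(U,c_0/(2M^2))$.

Outside $U$ we have $1-|\theta|^2\le2\log(1/|\theta|)\le\frac2N\log(1/\eps)$. This bound is less than $c_0/(2M^2)$ when $N$ is as in the statement, and Lemma \ref{lem:Frostman} applies.
\end{proof}

Iteration removes the loss in the constant.

\begin{Proposition}\label{prop:deep}
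For $0<\gamma<1$ there is $\eta(\gamma)>0$ with the following property. Let $K_\Theta\hookrightarrow L^2(\mu)$ and $0<\eps\le1/2$. If $\theta\in\II(L(\Theta,\eps),\eta(\gamma))$ is a non-constant divisor of $\Theta$, then
\[
c(\mu,\theta)\ge\delta_\eps(\mu,\Theta)-\gamma\,C(\mu,\Theta).
\]
\end{Proposition}

\begin{proof}
Put $U=L(\Theta,\eps)$, $\delta=\delta_\eps(\mu,\Theta)$, $C=C(\mu,\Theta)$, $D=A_0C$ and $M=\lceil4A_0/(c_0\gamma)\rceil$. Define
\[
t_k=\delta-(1-c_0/2)^k\delta,\qquad\eta_k=\tfrac12(c_0/M^2)^k.
\]
By Lemma \ref{lem:upper}, condition \eqref{eq:standing} holds for $(t_0,\eta_0)$. Suppose that it holds for $(t_k,\eta_k)$ and that $\delta-t_k>\gamma C$. Then $2D/M\le c_0(\delta-t_k)/2$, so by Proposition \ref{prop:step} it holds for $(t_{k+1},\eta_{k+1})$.

Choose $l=l(\gamma)$ with $(1-c_0/2)^l\le\gamma$. Since $\delta\le C$, we reach $\delta-t_k\le\gamma C$ for some $k\le l$. Lemma \ref{lem:Frostman} now gives the result with $\eta(\gamma)=\eta_l/2$.
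\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:singular}]
For $0<a\le1$, \eqref{eq:trivial} gives $c(\mu,\Theta^a)\le\delta_0(\mu,\Theta^a)=\delta_0(\mu,\Theta)$. On the other hand, $\Theta^a\in\II(L(\Theta,\eps),2a\log(1/\eps))$. Apply Proposition \ref{prop:deep}, letting first $a\to0$ and then $\gamma,\eps\to0$.
\end{proof}

A general inner function has no roots. It does have approximate roots once a Carleson sequence of zeros is removed. Separating the zeros by their distance to a level set is an idea used by Garnett and Nicolau \cite{GN}.

\begin{Lemma}\label{lem:split}
Let $\eps,\eta\in(0,1)$. Every non-constant inner function can be written as $\Theta=B\,\theta_1\cdots\theta_n$, where $n$ depends only on $\eps$ and $\eta$, each $\theta_j$ belongs to $\II(L(\Theta,\eps),\eta)$, and $B$ is a Blaschke product whose zeros, counted with multiplicity, satisfy
\begin{equation}\label{eq:CN}
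\sum_{B(a)=0}(1-|a|^2)|h(a)|^2\le A_{\eps,\eta}\|h\|_2^2,\qquad h\in H^2.
\end{equation}
\end{Lemma}

\begin{proof}
Let $E=\D\setminus L(\Theta,\eps)$ and $\ell=2\log(1/\eps)$. Counting multiplicities,
\begin{equation}\label{eq:zeros}
\sum_{\Theta(a)=0}\sigma_a(z)\le\log\frac1{|\Theta(z)|^2}\le\ell,\qquad z\in E.
\end{equation}
Let $\beta\in(0,1)$ and $n$ be parameters, to be chosen at the end. Call a zero $a$ \emph{shallow} if $\sigma_a(z_a)\ge\beta$ for some $z_a\in E$, and \emph{deep} otherwise. Let $B$ be the Blaschke product of the shallow zeros.

\emph{Shallow zeros.} Consider the hyperbolic disks $D_a=\{\sigma_a>\beta/2\}$. Since $\Theta(a)=0$ and $|\Theta(z_a)|\ge\eps$, the Cauchy estimates for $\Theta\circ b_a$ give
\[
\eps^2\le A_\beta\int_{D_a}|\Theta'|^2\,dx\,dy.
\]
For $z\in D_a$ and all $w\in\D$, the numbers $\sigma_a(w)$ and $\sigma_z(w)$ are comparable, with constants depending only on $\beta$. In particular, if $D_{a'}$ meets $D_a$, then $\sigma_{a'}(z_a)\ge1/A_\beta$. By \eqref{eq:zeros}, no point lies in more than $A_\beta\ell$ of these disks. Hence, for all $w\in\D$,
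\[
\sum_{B(a)=0}\sigma_a(w)\le A_{\eps,\beta}\int_\D|\Theta'|^2\sigma_w\,dx\,dy
=A_{\eps,\beta}\int_\D|(\Theta\circ b_w)'|^2(1-|z|^2)\,dx\,dy.
\]
The last integral is at most $\pi\|\Theta\circ b_w\|_2^2=\pi$. The left side is $\widehat\lambda(w)$, where $\lambda$ puts mass $1-|a|^2$ at each zero of $B$. So $\lambda$ has Carleson constant at most $A_{\eps,\beta}$.

\emph{Deep zeros.} Say that $a$ has generation $k\ge0$ if $2^{-k-1}<1-|a|\le2^{-k}$. Let $Z_k$ be the finite list of deep zeros of generation $k$, ordered by their arguments in $[0,2\pi)$, with $\arg0=0$. Color each list cyclically with $n$ colors. Let $Z_{k,j}$ be the part of $Z_k$ with color $j$, and let $B_j$ be the Blaschke product with zeros $\bigcup_kZ_{k,j}$.

Fix $z\in E$, of generation $l$. For $a\in Z_k$, the number $\sigma_a(z)$ is comparable, with absolute constants, to $u(\arg a)$, where
\[
u(x)=\frac{2^{-k-l}}{(2^{-k}+2^{-l}+|e^{ix}-e^{i\arg z}|)^2}.
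\]
The interval $[0,2\pi)$ splits into at most three intervals on which $u$ is monotone. In a finite monotone sequence of nonnegative numbers, the sum of every $n$th term is at most the largest term plus $1/n$ times the whole sum. Therefore
\[
\sum_{a\in Z_{k,j}}\sigma_a(z)\le A\Big(\frac1n\sum_{a\in Z_k}\sigma_a(z)+\max_{a\in Z_k}\sigma_a(z)\Big).
\]
As the zeros are deep, the maximum is at most $\min(\beta,A2^{-|k-l|})\le A\sqrt\beta\,2^{-|k-l|/2}$. Summing over $k$ and using \eqref{eq:zeros}, we get
\[
1-|B_j(z)|^2\le A(\ell/n+\sqrt\beta),\qquad z\in E.
\]
The singular factor $S$ of $\Theta$ satisfies $1-|S^{1/n}|^2\le\ell/n$ on $E$. So $\theta_j=B_jS^{1/n}$ has the required property once $n$ is large and $\beta$ is small in terms of $\eps$ and $\eta$. A unimodular constant can be absorbed in $B$.
\end{proof}

For the factor $B$ we use the paving theorem \cite[Theorem 6.1]{MSS}. It is stated there for finite matrices, and the infinite case follows by a diagonal argument.

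\begin{Theorem}[Marcus--Spielman--Srivastava]\label{thm:MSS}
For every $\rho>0$ there is an integer $r(\rho)$ with the following property. If $X$ is a bounded self-adjoint matrix on $\ell^2$ with zero diagonal, then its index set can be partitioned into $r(\rho)$ classes whose principal submatrices have norm at most $\rho\|X\|$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Put $\delta=\delta_\eps(\mu,\Theta)$ and $C=C(\mu,\Theta)$. Apply Lemma \ref{lem:split} with $\eta=\eta(\gamma)$. Throughout, constant factors are absorbed in the others. By Proposition \ref{prop:deep}, the factors $\theta_j$ satisfy the required estimate. It remains to factor $B$.

Let $(a_i)$ be the zeros of $B$, with multiplicity, and let $A_2\ge1$ be the constant in \eqref{eq:CN}. Let $\Gamma$ and $\Gamma_\mu$ be the Gram matrices of the functions $\kappa_{a_i}\in K_\Theta$ in $H^2$ and in $L^2(\mu)$. Then $0\le\Gamma\le A_2$ and $0\le\Gamma_\mu\le CA_2$. Their diagonal entries are $1$ and $\widehat\mu(a_i)\ge\delta$, respectively. Their off-diagonal parts have norms at most $A_2$ and $CA_2$.

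Apply Theorem \ref{thm:MSS} to both off-diagonal parts with $\rho=\gamma/(4A_2)$, and intersect the two partitions. For a finite sum $f=\sum x_i\kappa_{a_i}$ over one class,
\[
\big|\|f\|_2^2-\|x\|_{\ell^2}^2\big|\le\frac\gamma4\|x\|_{\ell^2}^2,\qquad
\|f\|_\mu^2\ge\Big(\delta-\frac{\gamma C}4\Big)\|x\|_{\ell^2}^2.
\]
Since $\delta\le C$, it follows that
\[
\|f\|_\mu^2-\delta\|f\|_2^2\ge-\frac{\gamma C}2\|x\|_{\ell^2}^2\ge-\gamma C\|f\|_2^2.
\]
The kernels in one class are linearly independent, so the zeros in that class are distinct. These kernels therefore span a dense subspace of the model space of the corresponding subproduct of $B$, and the estimate extends to that model space. We have split $B$ into at most $r(\rho)^2$ suitable factors, and $\rho$ depends only on $\eps$ and $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Letting $\eps,\gamma\to0$ in Theorem \ref{thm:uniform} gives the inequality $\ge$ in \eqref{eq:formula}. Conversely, let $\Theta=\Theta_1\cdots\Theta_n$. If $|\Theta(z)|<\eps^n$, then $|\Theta_j(z)|<\eps$ for some $j$. By \eqref{eq:kernel} for that factor,
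\[
\widehat\mu(z)\ge\frac{1-\eps}{1+\eps}\min_jc(\mu,\Theta_j).
\]
Letting $\eps\to0$ proves \eqref{eq:formula}, and with it the equivalence of (i) and (ii).

Assume (ii). Put $\varphi_j=\Theta_1\cdots\Theta_{j-1}$ and, for $f\in K_\Theta$, put $g_j=P_+(\ov{\varphi_j}f)\in K_\Theta$. Then $g_1=f$ and $g_{n+1}=0$. The function $f_j=g_j-\Theta_jg_{j+1}$ is the projection of $g_j$ onto $K_{\Theta_j}$. Hence
\[
\|f\|_2^2=\sum_j\|f_j\|_2^2\lesssim\sum_j\|f_j\|_\mu^2\lesssim\sum_j\|g_j\|_\mu^2\lesssim\|f\|_2^2,
\]
which is (iii).

Assume (iii), and take $f=(1-\ov{\Theta(z)}\Theta)\kappa_z\in K_\Theta$. Then $\|f-\kappa_z\|_2=|\Theta(z)|$ and $\|f\|_\mu\le2\widehat\mu(z)^{1/2}$. Since $P_+(\ov{\varphi_j}\kappa_z)=\ov{\varphi_j(z)}\kappa_z$, the function $P_+(\ov{\varphi_j}f)-\ov{\varphi_j(z)}f\in K_\Theta$ has $H^2$ norm at most $2\|\varphi_j\|_\infty|\Theta(z)|$. Using the direct embedding, we get
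\[
1-|\Theta(z)|\le\|f\|_2\lesssim\widehat\mu(z)^{1/2}+|\Theta(z)|,
\]
which implies (i).
\end{proof}

\section{Truncated Toeplitz operators -- proof of Theorem \ref{thm:TTO}}

Two factorizations of $\Theta$, into $n$ and $n'$ inner factors, have a common refinement into $nn'$ factors. Indeed, we intersect the two partitions of the list of zeros. If the singular measure $\nu$ of $\Theta$ is split as $\sum_iu_i\nu$ and as $\sum_jv_j\nu$, we use the measures $u_iv_j\nu$. An inequality valid on the model space of a factor remains valid on the model spaces of its divisors.

We also need a theorem of Baranov, Bessonov and Kapustin \cite[Theorem 2.1]{BBK}: the quadratic form of any nonnegative bounded truncated Toeplitz operator on $K_\Theta$ equals $\|f\|_\mu^2$ for some positive measure $\mu$ on $\T$ with $K_\Theta\hookrightarrow L^2(\mu)$.

\begin{proof}[Proof of Theorem \ref{thm:TTO}]
Assume $\|T\|=1$ and put $\eps=\gamma/8$. For $\alpha\in\T$, the operator $T_\alpha=I+\Re(\bar\alpha T)$ is a truncated Toeplitz operator with $0\le T_\alpha\le2$. Let $\mu$ represent it, so that $C(\mu,\Theta)\le2$. By \eqref{eq:kernel},
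\[
\widehat\mu\ge(1-2\eps)\widetilde{T_\alpha}\ge\widetilde{T_\alpha}-4\eps\qquad\text{on }L(\Theta,\eps).
\]
Theorem \ref{thm:uniform} thus gives at most $n(\eps,\eps)$ factors such that every unit vector $f$ in the model space of one of them satisfies
\begin{equation}\label{eq:halfplane}
\Re\big(\bar\alpha\langle Tf,f\rangle\big)\ge\inf_{L(\Theta,\eps)}\Re(\bar\alpha\widetilde T)-6\eps.
\end{equation}
Do this for each $\alpha$ in a fixed finite $\eps$-net of $\T$, and take a common refinement. The number of factors is bounded in terms of $\gamma$. On their model spaces \eqref{eq:halfplane} holds for every $\alpha\in\T$, with $8\eps$ in place of $6\eps$. By separation, $\langle Tf,f\rangle$ lies within $8\eps=\gamma$ of the convex hull of $\widetilde T(L(\Theta,\eps))$. Finally, $L(\Theta,\eps)\subset L(\Theta,\gamma)$.
\end{proof}

\section{When one factor is enough -- proof of Theorem \ref{thm:diffuse}}

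Let $\mu$ be as in Theorem \ref{thm:diffuse}, with Carleson constant $C$. The following estimate takes the place of Lemma \ref{lem:point} and needs no oversampling.

\begin{Lemma}\label{lem:diffuse}
For $\delta>0$ and $0<\gamma<1$ there is $\tau>0$ such that
\[
|H(a)|^2\le\tau^{-1}\|H\kappa_a\|_\mu^2+\gamma\|H\kappa_a\|_2^2
\]
for every rational $H\in H^2$ and every $a\in\D$ with $\widehat\mu(a)\ge\delta$.
\end{Lemma}

\begin{proof}
Let $h=H\circ b_a$, and let $\mu_a$ be the image of $|\kappa_a|^2\mu$ under $b_a$. Then $\|h\|_2=\|H\kappa_a\|_2$ and $\|h\|_{\mu_a}=\|H\kappa_a\|_\mu$. The measure $\mu_a$ has Carleson constant $C$ and mass $\widehat\mu(a)\ge\delta$. For $w\in\D$, $w'=b_a(w)$ and $s\le1/2$,
\[
\mu_a(\Delta(w,s))\le A|\kappa_a(w')|^2\mu(\Delta(w',s))\le A\,\omega(s)(1-|w|).
\]
It suffices to bound $\|h\|_{\mu_a}^2$ from below when $\|h\|_2=1$ and $|h(0)|^2\ge\gamma$.

Let $w$ run over the zeros of $h$ in $\D$, with multiplicity. Jensen's formula gives
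\[
\sum_w(1-|w|)+\int_\T\log^-|h|\,dm\le A_\gamma.
\]
Hence we can fix $s$, independently of $a$ and $h$, so that $V=\bigcup_w\Delta(w,s)$ satisfies $\mu_a(V)\le\delta/4$. For $z\in\D\setminus V$,
\[
\log\frac1{|b_w(z)|}\le A_s\sigma_w(z)\le A_s(1-|w|)\,|\kappa_z(w/|w|)|^2.
\]
By the inner--outer factorization of $h$, it follows that $\log(1/|h|)\le\widehat\nu$ on $\D\setminus V$, for a positive measure $\nu$ on $\T$ of mass at most $A_{\gamma,s}$.

The weak type estimate for Poisson integrals and Carleson measures \cite[Section I.5]{Gar} gives $\mu_a\{z\in\D:\widehat\nu(z)>R\}\le A_{\gamma,s}C/R$. On $\T$ we have $\mu_a\le Cm$, so $\mu_a\{\zeta\in\T:\log^-|h(\zeta)|>R\}\le A_\gamma C/R$. Thus, for some $R$ independent of $a$ and $h$, we have $|h|\ge e^{-R}$ on a set of $\mu_a$-measure at least $\delta/2$. Take $\tau=\delta e^{-2R}/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diffuse}]
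Necessity follows from \eqref{eq:trivial}. For sufficiency, choose $\eps\in(0,1)$ and $\delta>0$ such that $\widehat\mu\ge\delta$ on $U=L(\Theta,\eps)$. Let $0\ne f\in K_\theta$, where $\theta\in\II(U,1-\eps^2/2)$ is a finite Blaschke product. Then $\{|\theta|\le\eps/2\}\subset U$.

Apply Lemma \ref{lem:local} at the level $\eps/2$, and then Lemma \ref{lem:diffuse} to $f\psi_n$ at $a_n$. We obtain
\begin{align*}
\|f\|_2^2&\le A_\eps\sum_n\big(\tau^{-1}\|fG_n\|_\mu^2+\gamma\|fG_n\|_2^2\big)\\
&\le4A_\eps\big(\tau^{-1}\|f\|_\mu^2+\gamma\|f\|_2^2\big).
\end{align*}
With $\gamma$ so small that $4A_\eps\gamma\le1/2$, this is a uniform positive lower bound on $\RR(U,1-\eps^2/2)$. Since $\Theta\in\II(U,1-\eps^2)$, Lemma \ref{lem:Frostman} shows that $c(\mu,\Theta)>0$.
\end{proof}

\end{document}
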